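\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\def\R{\mathbb{R}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\Ds{(-\Delta)^{s}}
\def\DsN{(-\Delta_\Omega)^{s}}
\def\supp{\operatorname{supp}}
\def\tr{\operatorname{tr}}
\def\mean{\operatorname*{mean}}
\def\loc{{\rm loc}}
\def\E{{\cal E}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill$\square$\goodbreak\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Free boundary regularity for the spectral\\ fractional Laplacian of order greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We study the obstacle problem for the Navier and Dirichlet fractional Laplacians of order $s\in(1,\frac32)$.
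For $s$ close to $1$ we classify all free boundary points, and prove that near the regular ones the free boundary is
$C^{1,\alpha}$ and the solution has the optimal regularity $C^{2,s-1}$. For every $s\in(1,\frac32)$ the same holds
wherever the contact set has a tangent cone.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and let $s\in(1,\frac32)$. We write $\DsN$ for the
{\em spectral} (or {\em Navier}) fractional Laplacian and $H^s_\Omega$ for the domain of its quadratic form.
For $\psi\in C^\infty(\Omega)$ and $f\in C^\infty(\Omega)\cap(H^s_\Omega)'$ we deal with the problem
\begin{equation*}\tag{$\mathcal P$}\label{P}
u\in K_\psi~,\qquad \langle\DsN u-f,\f-u\rangle\ge0\quad\forall\f\in K_\psi~,
\end{equation*}
where the set $K_\psi=\{\f\in H^s_\Omega~|~\f\ge\psi\text{ a.e.}\}$ is supposed to be nonempty.
Our aim is to describe the free boundary $\Gamma=\Omega\cap\partial\{u>\psi\}$.

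For $s\in(0,1)$, problem (\ref{P}) was introduced by Musina and Nazarov \cite{MN}, who proved that its solution solves a free
boundary problem. The structure of such free boundaries goes back to Caffarelli for $s=1$, see \cite{Ca}, and to Caffarelli, Salsa and
Silvestre \cite{CSS} for the {\em Dirichlet} operator $\Ds$ with $s<1$; see also \cite{CRS,FR}. These works rest on
truncations, comparison principles and monotonicity formulae. For $s\in(1,\frac32)$ the truncation inequality is reversed
\cite{MN2}, there is no comparison principle in subdomains, and no monotonicity formula is known.

Accordingly, much less is available for $s>1$. Danielli, Haj Ali and Petrosyan \cite{DHP} proved $C^{1,1}$ and $H^{1+s}$
regularity of solutions for $1<s<2$. For the biharmonic operator we mention the two-dimensional results of
\cite{CF,Sc}, and \cite{Al}, where a flat free boundary is shown to be $C^{1,\alpha}$ if it bounds an NTA domain.
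The same obstacle problems govern interaction energies with repulsion weaker than the Newtonian one \cite{BCLR}, a case
left aside in \cite{CDM}. We know of no regularity theorem for the free boundary when $1<s<\frac32$.

We call a point $x_0\in\Gamma$
\begin{itemize}
\item {\em regular}, if near $x_0$ the set $\Gamma$ is a $C^{1,\alpha}$ hypersurface with the contact set on one side,
$u\in C^{2,s-1}$ near $x_0$, and $\sup_{B_r(x_0)}(u-\psi)=r^{1+s+o(1)}$;
\item {\em singular}, if $(u-\psi)(x_0+y)=\frac12Ay\cdot y+o(|y|^2)$ for a matrix $A\ge0$, $A\neq0$;
\item {\em degenerate}, if the mean of $u-\psi$ over $B_r(x_0)$ is $O(r^4)$.
\end{itemize}
Our main result, Theorem \ref{T:main}, states that {\em there is $s_0=s_0(n)>1$ such that for $1<s<s_0$ every free boundary point is
of one of these three types}. Nothing is assumed on the contact set. Singular points lie on countably many Lipschitz
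hypersurfaces, and there are no degenerate points where $\DsN\psi\ge f$.

Theorem \ref{T:cone} gives the same alternative {\em for every $s\in(1,\frac32)$, at each point where the contact set has a tangent
cone}. This covers, for instance, all convex or subanalytic contact sets. The number $s_0$ is found by compactness and is not
explicit. We expect that one can take $s_0=\frac32$, but we have not been able to prove it.

In Section \ref{S:local} we localize the problem; from there on the arguments apply to the Dirichlet operator as well.
Section \ref{S:prelim} collects preliminary estimates. In Section \ref{S:blow} we take advantage of the feature that destroys the comparison principle:
the kernel of $\Ds$ is positive off the diagonal. Hence the distant part of $u-\psi$ acts as a load with a good sign. This gives
a monotone normalization of blow-ups, with growth and nondegeneracy estimates that are uniform as $s\to1$.

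Section \ref{S:flat} contains criteria for a point to be singular or regular. The first one follows the Hessian through the scales, in
the spirit of \cite{ALS}. The second one is proved by linearization; a method of this kind replaces the maximum principle
in \cite{An}. The main theorem is derived in Section \ref{S:main}.

In Section \ref{S:cones} we classify conical blow-ups for all $s\in(1,\frac32)$. We compare two quadratic forms on the
sphere, in a way that recalls Payne's inequality for the buckling problem \cite{Pa}.

\bigskip

\noindent{\footnotesize
{\bf Notation.} We fix $s_*\in(1,\frac32)$, take $s\in(1,s_*]$ and put
$$
\sigma=s-1,\qquad \beta=n-2\sigma\in(n-1,n),\qquad L=(-\Delta)^\sigma,\qquad \alpha=\tfrac14(3-2s_*).
$$
Thus $2s-1\le2-4\alpha$. Constants $c,C>0$ depend only on $n$ and $s_*$, while $O(\cdot)$ and $o(\cdot)$ may depend on the solution.
The fundamental solution of $L$ is $k(x)=c_\sigma|x|^{-\beta}$. The radial fundamental solution $E$ of $\Ds$ satisfies
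$$
\nabla E=-\frac{c_\sigma}{2\sigma}\,\frac{x}{|x|^{\beta}}~,\qquad
D^2E=-\frac{c_\sigma}{2\sigma}\,\frac{I-\beta\,\hat x\otimes\hat x}{|x|^{\beta}}~,\qquad \Delta E=-k,
$$
where $\hat x=x/|x|$. Outside the support of $\f$ one has $\Ds\f=b_s\,\f*|\cdot|^{-n-2s}$, with $b_s>0$.
Both $c_\sigma/\sigma$ and $b_s/\sigma$ lie between $c$ and $C$. Finally,
$\|z\|_{x,r}^2=\mean_{B_r(x)}|z|^2$ and $\|z\|_r=\|z\|_{0,r}$.}

\section{Localization}\label{S:local}

\begin{Lemma}\label{L:ND}
If $u\in L^2(\Omega)$ is extended by zero, then the distribution $\DsN u-\Ds u$ is smooth in $\Omega$.
\end{Lemma}

\proof
We have $\lambda^s=d_s\int_0^\infty(e^{-t\lambda}-1+t\lambda)\,t^{-1-s}dt$ with $d_s>0$. We apply this formula to both Laplacians,
acting on $C^\infty_0(\Omega)$. By duality the difference in question equals $d_s\int_0^\infty z(t)\,t^{-1-s}dt$, where
$z(t)=e^{t\Delta_\Omega}u-e^{t\Delta}u$. The function $z$ is bounded in $L^2(\Omega)$ and, once extended by zero to $t\le0$, is
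caloric in $\Omega\times\R$. Hence all its space derivatives are locally $O(\min\{t^2,1\})$.
\QED

\begin{Definition}
A function $v\ge0$ is a {\em local solution} in a ball $B$ if $v=E*\mu+h$ in $B$, where $h\in C^\infty(B)$, $\mu\ge0$ is a finite
measure on $B$, and $v=0$ on $B\cap\supp\mu$.
\end{Definition}

If $u$ solves (\ref{P}), then $u-\psi$ is a local solution in every ball $B\Subset\Omega$. Indeed, $\DsN u-f$ is a nonnegative measure.
Let $\mu$ be its restriction to $B$. By Lemma \ref{L:ND} and interior regularity for $\Ds$, the function $h=u-\psi-E*\mu$ is smooth in $B$.
As $E*\mu$ is superharmonic, $v=E*\mu+h$ is lower semicontinuous and is everywhere the limit of its means. So $v\ge0$ everywhere.
Variations of both signs are allowed in the open set $\{v>0\}$, and therefore $\mu$ vanishes there.

The first two claims in the next lemma follow the classical argument of \cite{CF}; compare with \cite{DHP}.

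\begin{Lemma}\label{L:basic}
Let $v$ be a local solution in $B$. Then
\begin{itemize}
\item[$i)$] $k*\mu\le\Delta h$ at every zero of $v$;
\item[$ii)$] $\Delta v\in L^\infty_\loc$, $v\in C^1\cap H^{1+s}_\loc$, and $\mu(B_r(x))=O(r^\beta)$ locally uniformly;
\item[$iii)$] $\langle\partial_e\mu,\eta^2\partial_ev\rangle\le0$ for all $e\in\R^n$ and $\eta\in C^\infty_0(B)$.
\end{itemize}
\end{Lemma}

\proof
If $v(x)=0$, Green's formula gives $0\le\mean_{\partial B_r(x)}v=\frac{r^2}{2n}\,\rho_r*(\Delta h-k*\mu)(x)$, where $\rho_r$ is a
radial probability density on $B_r$. Fatou's lemma yields $i)$.

Let $\mu'$ be the restriction of $\mu$ to a closed ball in $B$. By $i)$, $k*\mu'$ is bounded on $\supp\mu'$. If $x'$ is a point of
$\supp\mu'$ nearest to $x$, then $k*\mu'(x)\le2^\beta k*\mu'(x')$. So $k*\mu'$ is bounded and $\mu'$ has finite energy. This gives
$\mu\in H^{-\sigma}_\loc$, $\Delta v\in H^\sigma_\loc$ and $ii)$.

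Finally, $(v(\cdot+te)-v)(\mu(\cdot+te)-\mu)\le0$, because $v\mu=0$. We divide by $t^2$ and let $t\to0$.
\QED

From now on $v$ is a local solution, $\Gamma=\partial\{v>0\}$, and the point under study is $0\in\Gamma$. We multiply $v$ by a nonnegative
cut-off function equal to $1$ near the origin. Then $v$ has compact support, and for some $\rho>0$
\begin{equation}\label{eq:F}
v\ge0\quad\text{in }\R^n,\qquad \Ds v=\mu-F\quad\text{and}\quad v\mu=0\quad\text{in }B_\rho,\qquad F\in C^\infty(\overline B_\rho).
\end{equation}

\section{Preliminary estimates}\label{S:prelim}

We begin with a second order expansion at a zero of $v$, which we take as the origin. Put
$$
A(r)=D^2h(0)+\int_{|z|\ge r}D^2E\,d\mu~,\qquad \Theta(r)=\int\min\Big\{\frac{|z|}r,\frac r{|z|}\Big\}\,\frac{d\mu(z)}{|z|^{\beta}}~.
$$
Since $k*\mu(0)<\infty$, the matrix $A(0)$ is well defined and $\Theta(r)\to0$ as $r\to0$.

\begin{Lemma}\label{L:Taylor}
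We have
\begin{equation}\label{eq:Taylor}
\mean_{B_r}\big|v(y)-\tfrac12A(r)y\cdot y\big|\le Cr^2\Theta(r)+O(r^3),
\end{equation}
and $v(y)=\frac12A(0)y\cdot y+o(|y|^2)$. The zeros of $v$ at which this quadratic form is nontrivial lie on countably many Lipschitz
hypersurfaces.
\end{Lemma}

\proof
As $v(0)=0$ and $\nabla v(0)=0$, the difference in (\ref{eq:Taylor}) equals $\int e_z(y)\,d\mu(z)+O(r^3)$, where
$$
e_z(y)=E(z-y)-E(z)+y\cdot\nabla E(z)-\tfrac12\chi_{\{|z|\ge r\}}D^2E(z)y\cdot y .
$$
For $|z|\ge2r$ and $y\in B_r$ we have $|e_z(y)|\le Cr^3|z|^{-\beta-1}$. For $|z|<2r$ we use
$|E(z-y)-E(z)|\le Cr(|z|^{1-\beta}+|z-y|^{1-\beta})$ and get $\mean_{B_r}|e_z|\le Cr|z|^{1-\beta}$. This proves (\ref{eq:Taylor}).

Thus $r^{-2}v(r\,\cdot)$ converges in $L^1_\loc$, and also locally uniformly because its Laplacian is bounded. If $A(0)\ne0$, then near
the origin $\{v=0\}$ lies in arbitrarily narrow cones around a hyperplane. The last claim follows, see \cite[Lemma 15.13]{Ma}.
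\QED

In the next two lemmata the value $s=1$ is allowed.

\begin{Lemma}\label{L:Cacc}
Let $z\in H^s_\loc(\R^n)$ and $q\in L^1(B_1)$. Assume that
$$
N=\int_{B_1}(z^2+q^+)+\Big(\int_{|y|>1}\frac{|z|\,dy}{|y|^{n+2s}}\Big)^2<\infty
$$
and that $\langle\Ds z,\eta^2z\rangle\le\int q\eta^2$ for all $\eta\in C^\infty_0(B_1)$. Then
$\|z\|^2_{H^s(B_{1/2})}+\int_{B_{1/2}}q^-\le CN$.
\end{Lemma}

\proof
Let $\frac12\le t<t+3d\le1$. Take cut-off functions $\eta\in C^\infty_0(B_{t+d})$ and $\zeta\in C^\infty_0(B_{t+3d})$, equal to $1$ on
$B_t$ and on $B_{t+2d}$ respectively. Then
$$
\|(-\Delta)^{\frac s2}(\eta z)\|_{L^2}^2-\langle\Ds(\zeta z),\eta^2z\rangle
=-\tfrac12\big\langle[[\Ds,\eta],\eta]\,\zeta z,\zeta z\big\rangle .
$$
The second difference of $|\xi|^{2s}$ with increments $p,p'$ is at most $C|p||p'|(1+|\xi|+|p|+|p'|)$, since $2s-2\le1$. So the
right-hand side is at most $Cd^{-C}\|\zeta z\|_{L^2}\|\zeta z\|_{H^1}$. The kernel formula gives
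$|\langle\Ds((1-\zeta)z),\eta^2z\rangle|\le Cd^{-C}N$. Hence
$$
\|\eta z\|^2_{H^s}+\int_{B_t}q^-\le\tfrac12\|z\|^2_{H^1(B_{t+3d})}+Cd^{-C}N .
$$
The left-hand side dominates $\|z\|^2_{H^1(B_t)}$. The usual iteration on concentric balls gives $\|z\|^2_{H^1(B_{3/4})}\le CN$, and one
more use of the last inequality ends the proof.
\QED

\begin{Lemma}\label{L:Liouville}
Let $z\in H^s_\loc(\R^n)$ vanish in $\{y_n<0\}$ and solve $\Ds z=0$ in $\{y_n>0\}$. If $\|z\|_R=O(R^{2-\alpha})$ as $R\to\infty$,
then $z$ is a multiple of $(y_n)_+^s$.
\end{Lemma}

\proof
First let $z$ depend only on $t=y_n$. Denote by $D_\pm^a$ the one-sided fractional derivatives, with symbols $(\pm i\xi)^a$.
For $\f\in C^\infty_0(\R_+)$ the function $\chi=D_+^{2-s}\f$ is smooth, is supported in $\R_+$, and $\chi^{(j)}=O(t^{s-3-j})$.
It can be used as a test function, because cutting it off at $t=R$ produces an error $O(R^{-s-\alpha})$. As $\Ds\chi=D^s_-\f''$, the
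function $D_+^sz$ is affine on $\R_+$. It also belongs to $L^2_\loc$ and vanishes for $t<0$. Thus $z=c_0t_+^s+c_1t_+^{s+1}$, and
$c_1=0$ by the growth assumption.

In general $\langle\Ds z,\eta^2z\rangle=0$, since $\eta^2z$ is a limit in $H^s$ of test functions supported in $\{y_n>0\}$.
We apply Lemma \ref{L:Cacc}, rescaled to $B_R$, to $z$ and then repeatedly to tangential difference quotients. It follows that every tangential
derivative $z'$ of order $j$ solves the same problem, with $\|z'\|_R=O(R^{2-\alpha-j})$. These derivatives vanish for $j$ large.
A nonzero one of maximal order depends only on $y_n$, so it is a multiple of $(y_n)_+^s$. Its growth forces $j=0$.
\QED

\section{Blow-up sequences}\label{S:blow}

For $v$ as in (\ref{eq:F}) we put
$$
\Phi(x,r)=F(x)+b_s\int_{\R^n}\frac{v(z)\,dz}{(|z-x|^2+r^2)^{\frac n2+s}}~,\qquad a(x,r)=r^{2\sigma}\Phi(x,r).
$$
The function $\Phi$ is nonincreasing in $r$, and $\Phi(0,0)\in(-\infty,+\infty]$. The next lemma is a gap estimate obtained from one explicit
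test function; a device of this kind is used in \cite{FS} for $s=\frac12$.

\begin{Lemma}\label{L:deg}
If $\Phi(0,0)\le0$, then the origin is degenerate.
\end{Lemma}

\proof
Let $E_r(z)$ be the value of $E$ at distance $\sqrt{|z|^2+r^2}$ from the origin. It is classical that $\Ds E_r=P_r$, where $P_r$ is the
probability density proportional to $(|z|^2+r^2)^{-\frac n2-s}$. The function
$$
\f_r=E_r-E+\frac{r^2}{4\sigma}\,k=\frac{c_\sigma}{4\sigma}\int_0^{r^2}\big(|z|^{-\beta}-(|z|^2+t)^{-\beta/2}\big)\,dt
$$
is radial, $0\le\f_r\le Cr^4|z|^{-\beta-2}$, and $\int\f_r=\kappa_0r^{2s}$ with $\kappa_0>0$. Since $\Ds\f_r=P_r$ away from the origin, the behaviour
at infinity shows that $P_r=\kappa_0b_sr^{2s}(|z|^2+r^2)^{-\frac n2-s}$.

We evaluate $P_r*v-v=(E_r-E)*\Ds v$ at the origin and use $i)$ in Lemma \ref{L:basic}:
$$
P_r*v(0)=\langle\Ds v,\f_r\rangle+\frac{r^2}{4\sigma}(\Delta h-k*\mu)(0)\ge-\kappa_0r^{2s}F(0)+O(r^4).
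$$
Here we dropped $\int\f_r\,d\mu\ge0$. The linear part of $F$ does not contribute, $\int_{B_\rho}|z|^2\f_r=O(r^4)$, and
$\f_r$ is $O(r^4)$ with all its derivatives outside $B_{\rho/2}$. Thus $\Phi(0,r)\ge-O(r^{4-2s})$, and
$c\,b_sr^{-n-2s}\int_{B_r}v\le\Phi(0,0)-\Phi(0,r)\le O(r^{4-2s})$.
\QED

Now assume $\Phi(0,0)>0$. If we multiply $v$ by a further cut-off function $\zeta$, then $F(0)$ increases by
$b_s\int(1-\zeta)v\,|z|^{-n-2s}$. So, taking the support of $\zeta$ and then $\rho$ small, we can assume that
$$
0<\tfrac12F(0)\le F\le2F(0)\quad\text{in }B_\rho .
$$
We call such a $v$ {\em reduced}. In this case $\Phi(x,r)$ and $\Phi(x',r')$ are comparable whenever $r/r'$, $r'/r$ and $|x-x'|/r$
are bounded. Moreover,
\begin{equation}\label{eq:doubling}
a(x,R)\le(R/r)^{2\sigma}a(x,r)\quad\text{for }R\ge r,\qquad a(x,r)\ge\tfrac12F(0)\,r^{2\sigma}.
\end{equation}

\begin{Lemma}\label{L:growth}
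Let $v$ be reduced, $x\in B_{\rho/4}$, $v(x)=0$ and $t\le r\le\rho/100$. Then
$$
|\Delta v|+\frac{|\nabla v|}r+\frac v{r^2}\le Ca(x,r)~\text{ in }B_r(x),\quad~ \mu(B_r(x))\le Cr^\beta a(x,r),\quad~ a(x,t)\le Ca(x,r).
$$
\end{Lemma}

\proof
Let $G_r=\zeta(\cdot/r)\,k$, where $\zeta\in C^\infty_0(B_1)$ is a cut-off function equal to $1$ on $B_{1/2}$. Then $\int G_r$ is comparable with $r^{2\sigma}$, and
$LG_r=\delta_0-Q_r$ with $|\Delta Q_r|\le C\sigma r^{2\sigma}(r+|z|)^{-n-2s}$. The last bound follows from $Q_r=L(k-G_r)$ in $B_{2r}$, and
from the kernel formula for $LG_r$ outside. Since $L\Delta v=F-\mu$, in $B_{\rho/2}$ we have
\begin{equation}\label{eq:mean}
\Delta v+G_r*\mu=\Delta Q_r*v+G_r*F,\qquad\text{hence}\qquad|\Delta v+G_r*\mu|\le Ca(\cdot,r).
\end{equation}
In particular $\Delta v\le Ca(x,r)$ in $B_{20r}(x)$. If $x'\in B_{8r}(x)$ is a zero of $v$, it follows that
$\mean_{\partial B_t(x')}v\le Ct^2a(x,r)$ for $t\le8r$. Therefore, for $d\le8r$,
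$$
\Phi(x',d)\le C\Phi(x,r)+C\sigma\,a(x,r)\int_0^{8r}\frac{t^{n+1}\,dt}{(t+d)^{n+2s}}\le Cd^{-2\sigma}a(x,r).
$$
That is, $a(x',d)\le Ca(x,r)$, which contains the third claim.

Let $y\in B_{4r}(x)$ be at distance $d>0$ from $\{v=0\}$. Then $G_d*\mu$ vanishes near $y$, and (\ref{eq:mean}) with radius $d$ gives
$|\Delta v(y)|\le Ca(y,d)\le Ca(x,r)$. Also, $\Delta v=0$ a.e. on $\{v=0\}$. The Harnack inequality and interior estimates
give the first claim. To get the second one we integrate (\ref{eq:mean}) over $B_{2r}(x)$.
\QED

\begin{Lemma}\label{L:nondeg}
Let $v$ be reduced, $y\in B_{\rho/2}\cap\overline{\{v>0\}}$ and $r\le\rho/100$. Then $\|v\|_{y,r}\ge c\,r^2a(y,r)$.
\end{Lemma}

\proof
By continuity we can assume $v(y)>0$. Put
$$
\Lambda=F(y)+b_s\int_{|z-y|>r}\frac{v(z)\,dz}{|z-y|^{n+2s}}~,\qquad Y(t)=\frac{\|v\|_{y,t}}{\Lambda\,t^{2s}}\quad\text{for }t\le r.
$$
Let $\zeta\in C^\infty_0(B_t(y))$ be a cut-off function equal to $1$ on $B_{t/2}(y)$. As $b_s>0$ and $v\ge0$, we have $\Ds(\zeta v)\le\mu-c\Lambda$ in
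$B_{t/2}(y)$. So $z=(\zeta v)(y+\frac t2\,\cdot)/(\Lambda t^{2s})$ satisfies the assumptions of Lemma \ref{L:Cacc} with $q=-cz$, and
$$
\|z\|^2_{H^1(B_{1/2})}+\|z\|_{L^1(B_{1/2})}\le CY(t)^2 .
$$
By the Nash inequality, $Y(t/4)\le CY(t)^{1+\frac2{n+2}}$. If $Y(r)$ were small, then $Y(4^{-j}r)$ would be bounded, and $v(y)=0$.
Hence $Y(r)\ge c$. It remains to notice that $\Phi(y,r)\le\Lambda+Cr^{-2s}\|v\|_{y,r}$.
\QED

For $x\in\Gamma\cap B_{\rho/4}$ we put
$$
v_{x,r}(y)=\frac{v(x+ry)}{r^2a(x,r)}~,\qquad F_{x,r}(y)=\frac{F(x+ry)}{\Phi(x,r)}~,\qquad \mu_{x,r}=\frac{\mu(x+r\,\cdot)}{r^\beta a(x,r)}~.
$$
Given $\delta>0$, by (\ref{eq:doubling}) and Lemma \ref{L:growth} there is $r(v,\delta)\in(0,\delta)$, nondecreasing in $\delta$,
such that the following holds for all these $x$ and all $r\le r(v,\delta)$. We have $\Ds v_{x,r}=\mu_{x,r}-F_{x,r}$ in $B_{1/\delta}$, and
\begin{gather}
|\Delta v_{x,r}|\le CR^{2\sigma}~\text{ and }~v_{x,r}\le CR^{2s}~\text{ in }B_R,\quad\mu_{x,r}(B_R)\le CR^n\quad(1\le R\le1/\delta),\label{eq:b1}\\
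|\nabla F_{x,r}|\le\delta\sqrt r~\text{ in }B_{1/\delta},\qquad|\nabla v_{x,r}(y)|\le C(1+|y|)^{2-3\alpha}~\text{ in }\R^n.\label{eq:b2}
\end{gather}
For $|y|\ge\rho/(100r)$ the last estimate holds because $\nabla v_{x,r}=O(r^{1-2s})$ and $2s-1\le2-4\alpha$.

\begin{Definition}
A {\em blow-up sequence} is a sequence $V_j=v^j_{x_j,r_j}$, where $v^j$ is a reduced function of order $s_j\in(1,s_*]$,
$s_j\to s\in[1,s_*]$, and $r_j\le r(v^j,1/j)$. A {\em half-space solution} is a positive multiple of $(y\cdot e)_+^{1+s}$, $|e|=1$.
\end{Definition}

\begin{Lemma}\label{L:compact}
Up to a subsequence, a blow-up sequence converges in $C^1_\loc$ to a function $V\ge0$, and the corresponding measures converge to a
measure $\mu_V$ supported in $\{V=0\}$. They satisfy {\rm(\ref{eq:b1})} for all $R\ge1$. Moreover,
\begin{itemize}
\item[$i)$] $0\in\partial\{V>0\}$, and $V_j=0$ on any compact subset of the interior of $\{V=0\}$ for $j$ large;
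\item[$ii)$] $\nabla V\in H^s_\loc$ and $\Ds\nabla V=\nabla\mu_V$;
\item[$iii)$] if $s=1$, then $\Delta V=\chi_{\{V>0\}}$; if $s>1$, then $\int V(1+|y|)^{-n-2s}<\infty$;
\item[$iv)$] if $V$ depends on one variable and vanishes on arbitrarily long intervals, then $V$ is a half-space solution.
\end{itemize}
\end{Lemma}

\proof
Compactness follows from (\ref{eq:b1}), and $i)$ from Lemma \ref{L:nondeg}. Claim $ii)$ follows from (\ref{eq:b2}),
Lemma \ref{L:Cacc} and $iii)$ in Lemma \ref{L:basic}.

Write $F_j$ for the rescaled loads. Our normalization reads
$$
F_j(0)+b_{s_j}\int V_j\,(1+|y|^2)^{-\frac n2-s_j}\,dy=1,
$$
which gives $iii)$ for $s>1$. Let $0\le\f\in C^\infty_0(\{V>0\})$. For $j$ large,
\begin{equation}\label{eq:test}
\int V_j\,(-\Delta)^{s_j}\f+\int F_j\f=0 .
\end{equation}
Outside a large ball $B_M$ we have $(-\Delta)^{s_j}\f=b_{s_j}(1+|y|^2)^{-\frac n2-s_j}\big(\int\f+O(1/M)\big)$.
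If $s=1$, then $b_{s_j}\to0$, so $B_M$ gives a vanishing contribution to the normalization. Letting $j\to\infty$ and then $M\to\infty$ we
get $\int V\Delta\f=\int\f$. As $\Delta V=0$ a.e. on $\{V=0\}$, claim $iii)$ is proved.

Since $F_j>0$ and $(-\Delta)^{s_j}\f\ge0$ outside $\supp\f$, (\ref{eq:test}) and Fatou's lemma give $\Ds V\le0$ in $\{V>0\}$.
Let $V=V(t)$, and let $I$ be a bounded component of $\{V>0\}\subset\R$. In $I$ we have $\Ds(V\chi_{\R\setminus I})\ge0$, hence
$\Ds(V\chi_I)\le0$. Testing with $V\chi_I\in H^2_0(I)$ we get $V\chi_I=0$, which is absurd. So $\{V=0\}$ is an interval.
Under the assumption in $iv)$ it is a half-line, and by $i)$ it ends at the origin. Lemma \ref{L:Liouville}, applied to $V'$, concludes the proof.
\QED

\section{Singular points and flat points}\label{S:flat}

Let ${\cal Q}$ be the set of nonnegative quadratic forms. We say that a function is {\em $\eps$-quadratic} (respectively, {\em $\eps$-flat})
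if on $B_{1/\eps}$ it differs by at most $\eps$ from an element of ${\cal Q}$ (respectively, from a half-space solution).

\begin{Theorem}\label{T:sing}
There is $\eps_0=\eps_0(n,s_*)>0$ such that, if $v$ is reduced and $v_{0,r}$ is $\eps_0$-quadratic for all small $r$, then the origin is singular.
\end{Theorem}

\proof
We write $a(r)=a(0,r)$, and we denote by $\omega$ quantities that depend only on $n,s_*,\eps_0$ and tend to $0$ with $\eps_0$.

If a blow-up sequence converges to $V\in{\cal Q}$, then $\nabla\mu_V=0$ and $\mu_V$ is supported in a proper subspace, so $\mu_V=0$.
By Lemma \ref{L:compact} it follows that $\mu(B_t)\le\omega\,t^\beta a(t)$ for all small $t$. We sum over dyadic annuli, using
Lemma \ref{L:growth} for $t\le r$ and (\ref{eq:doubling}) for $t\ge r$. As $2\sigma\le1-4\alpha$, we obtain $\Theta(r)\le\omega\,a(r)+O(r)$, and $r=o(a(r))$.

Let $q_r\in{\cal Q}$ approximate $v_{0,r}$. By Lemmata \ref{L:growth} and \ref{L:nondeg}, $c\le|D^2q_r|\le C$. By (\ref{eq:Taylor}),
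$|A(r)/a(r)-D^2q_r|\le\omega$ for small $r$. If $z\in\supp\mu$ and $|z|=r$, then $q_r(\hat z)\le\eps_0$. Therefore $\tr A(r)>0$ and
\begin{equation}\label{eq:A}
|A(r)|\le(1+\omega)\tr A(r),\qquad A(|z|)\hat z\cdot\hat z\le\omega\tr A(|z|)\quad\text{for small }z\in\supp\mu,
\end{equation}
where $|\cdot|$ is the Hilbert--Schmidt norm.

Suppose that $A(0)=0$, and put $dM=\frac{c_\sigma}{2\sigma}|z|^{-\beta}d\mu$. Then $A(r)=\int_{B_r}(I-\beta\hat z\otimes\hat z)\,dM$.
This function has bounded variation. It is continuous, since $\beta>n-1$ implies that $\mu$ does not charge spheres. The chain rule gives
$$
|A(r)|^2=2\int_{B_r}\big(\tr A(|z|)-\beta A(|z|)\hat z\cdot\hat z\big)\,dM,\qquad(\tr A(r))^2=4\sigma\int_{B_r}\tr A(|z|)\,dM .
$$
By (\ref{eq:A}) we infer that $1-n\omega\le2\sigma(1+\omega)^2$, which is false for $\eps_0$ small. So $A(0)\ne0$, and Lemma \ref{L:Taylor} applies.
\QED

We turn to flat points. For a unit vector $e$ let $\Pi_e$ be the orthogonal projection on $e^\perp$, and put
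$$
\E(x,r)=\min_{|e|=1}\ \sup_{R\ge1}\ R^{\alpha-2}\,\|\Pi_e\nabla v_{x,r}\|_R .
$$
By (\ref{eq:b2}), $\E\to0$ along a convergent blow-up sequence if and only if its limit depends on one variable. Since $\Phi$ is
nonincreasing in $r$, and $2s-1\le2-4\alpha$,
\begin{equation}\label{eq:half}
\E(x,r/2)\le2^{-3\alpha}\min_{|e|=1}\ \sup_{R\ge1/2}\ R^{\alpha-2}\,\|\Pi_e\nabla v_{x,r}\|_R\le C\E(x,r).
\end{equation}

\begin{Lemma}\label{L:improve}
There is $\eps_1=\eps_1(n,s_*)>0$ such that, if $v$ is reduced, $r\le r(v,\eps_1)$ and $v_{x,r}$ is $\eps_1$-flat, then $v_{x,r}$ vanishes on a ball
of radius $\frac14$ contained in $B_1$, and
$$
\E(x,r/2)\le2^{-2\alpha}\E(x,r)+\sqrt r .
$$
\end{Lemma}

\proof
The first claim follows from Lemma \ref{L:nondeg}. If the second one fails for every $\eps_1$, then it fails along a blow-up sequence
$V_j$ that converges to a half-space solution, with direction $e$, say. Let $\E_j=\E(x_j,r_j)$ be attained at $e_j$.
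Then $\E_j\to0$, we can assume $e_j\to e$, and $\E_j\ge c\sqrt{r_j}$ by (\ref{eq:half}).

Put $z_j=\E_j^{-1}\Pi_{e_j}\nabla V_j$, so that $\|z_j\|_R\le R^{2-\alpha}$ for $R\ge1$. By (\ref{eq:b2}), $\E_j^{-1}\nabla F_j\to0$ locally
uniformly. Thanks to $iii)$ in Lemma \ref{L:basic}, we can apply Lemma \ref{L:Cacc} to the components of $z_j$ in every ball.
So a subsequence converges in $L^2_\loc$ to some $z\in H^s_\loc$. We have $\Ds z=0$ in $\{y\cdot e>0\}$, and $z=0$ in $\{y\cdot e<0\}$ by $i)$ in
Lemma \ref{L:compact}. By Lemma \ref{L:Liouville} there is $b\in\R^n$ such that $z_j-b\,\partial_{e_j}V_j\to0$ in $L^2_\loc$.
For large $R$ we use that $R^{\alpha-2}\|\nabla V_j\|_R\le CR^{-2\alpha}$, and we find
$$
\sup_{R\ge1/2}R^{\alpha-2}\,\|z_j-b\,\partial_{e_j}V_j\|_R\le1+o(1).
$$
Let $e_j'$ be the unit vector parallel to $e_j+\E_jb$. Then
$$
|\Pi_{e_j'}\nabla V_j|\le|\nabla V_j-(e_j+\E_jb)\,\partial_{e_j}V_j|=\E_j\,|z_j-b\,\partial_{e_j}V_j|.
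$$
Now (\ref{eq:half}) gives $\E(x_j,r_j/2)\le(2^{-3\alpha}+o(1))\,\E_j$, a contradiction.
\QED

\begin{Theorem}\label{T:flat}
If a blow-up sequence $v^j_{0,r_j}$ converges to a half-space solution, then the origin is a regular point of $v^j$ for $j$ large.
\end{Theorem}

\proof
{\em Step 1.} We claim that, for $j$ large, $v^j_{x,2^{-m}r_j}$ is $\eps_1$-flat for every free boundary point $x\in B_{r_j}$ and every integer $m\ge0$.

If not, along a subsequence choose points $x_j$ where this fails, and let $m_j$ be the first bad index. For fixed $m$, any limit of
$v^j_{x_j,2^{-m}r_j}$ is a rescaled translate of the given half-space solution, with the origin on its free boundary. So it is a half-space solution.
Hence $m_j\to\infty$ and $\E(x_j,r_j)\to0$. Lemma \ref{L:improve} gives
\begin{equation}\label{eq:decay}
\E(x_j,2^{-m}r_j)\le C\,2^{-\alpha m}\big(\E(x_j,r_j)+\sqrt{r_j}\big)\qquad\text{for }m\le m_j .
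\end{equation}
Thus any limit $V$ of $v^j_{x_j,2^{-m_j}r_j}$ depends on one variable. The first claim of Lemma \ref{L:improve}, used at the indices $m_j-i$,
shows that $V$ vanishes on a ball of radius $2^{i-2}$ for every $i\ge1$. By $iv)$ in Lemma \ref{L:compact}, $V$ is a half-space solution. This contradicts
the choice of $m_j$.

{\em Step 2.} Fix $j$ large and drop it from the notation. As in (\ref{eq:decay}), $\E(x,r)=O(r^\alpha)$ along the dyadic radii, uniformly for
$x\in\Gamma$ near $0$. By Lemmata \ref{L:growth} and \ref{L:nondeg}, $\|\nabla v_{x,r}\|_1\ge c$. So the minimizing lines for $(x,r)$ and for $(x',2r)$
form an angle $O(r^\alpha)$ whenever $|x-x'|\le r$. Therefore these lines converge, as $r\to0$, to a line $\R e(x)$ that is
$\alpha$-H\"older continuous in $x$.

By the argument of Step 1, if $x_i\to x$ in $\Gamma$ and $r_i\to0$, then every limit of $v_{x_i,r_i}$ is a half-space solution with direction $\pm e(x)$.
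We now use $i)$ in Lemma \ref{L:compact}. For any $\tau>0$ and for $r$ small, uniformly in $x$, one of the two caps
$B_r(x)\cap\{\pm(y-x)\cdot e(x)>\tau r\}$ lies in $\{v>0\}$, and the other one lies in $\{v=0\}$. It follows that near the origin $\Gamma$ is contained in a
Lipschitz graph over $e(0)^\perp$, and that it meets all nearby lines parallel to $e(0)$. So $\Gamma$ is the whole graph, with the contact set on one side. It is differentiable at each $x$ with
normal $e(x)$, hence it is of class $C^{1,\alpha}$.

All blow-ups at the origin are homogeneous of degree $1+s$, which gives $\sup_{B_r}v=r^{1+s+o(1)}$. Finally, near the origin
$w=\Delta v\in H^\sigma\cap L^\infty$ is a weak solution of $Lw=F$ in a $C^{1,\alpha}$ domain, and it vanishes on the other side of $\Gamma$. Such solutions are
locally of class $C^\sigma$ across the boundary, see \cite[Section 2.6]{FR}. So $v\in C^{2,\sigma}$ near the origin.
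\QED

\section{Regularity results}\label{S:main}

\begin{Theorem}\label{T:main}
There is $s_0=s_0(n)>1$ with the following property. If $1<s<s_0$ and $u$ solves {\rm(\ref{P})}, then every point of $\Gamma$ is regular,
singular or degenerate. The singular points lie on countably many Lipschitz hypersurfaces.
\end{Theorem}

\proof
The last claim is in Lemma \ref{L:Taylor}. Take $s_*=\frac54$. By Lemma \ref{L:deg} it suffices to show that, for $s$ close to $1$,
the origin is regular or singular for every reduced function. Suppose that this fails for functions $v^j$ of orders $s_j\to1$.

By Theorem \ref{T:sing} there is a blow-up sequence $v^j_{0,r_j}$ none of whose terms is $\eps_0$-quadratic. By Lemma \ref{L:compact} we can
assume that it converges to a function $V\notin{\cal Q}$ with
$$
V\ge0,\qquad\Delta V=\chi_{\{V>0\}}\quad\text{in }\R^n,\qquad0\in\partial\{V>0\}.
$$
We use two results of Caffarelli \cite{Ca}. First, such a $V$ is convex. Second, if $\{V=0\}$ has positive density at the origin, then
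$t^{-2}V(t\,\cdot)$ converges to $\frac12(y\cdot e)_+^2$ as $t\to0$, for some unit vector $e$.

If the convex set $\{V=0\}$ were negligible, we would have $\Delta V=1$, and $V\in{\cal Q}$ by the Liouville theorem. So it has positive density at the origin.
The function $v^j_{0,tr_j}$ is a multiple of $v^j_{0,r_j}(t\,\cdot)$. Hence, if $t_j\to0$ slowly enough, a subsequence of the blow-up sequence $v^j_{0,t_jr_j}$
converges to a half-space solution. Theorem \ref{T:flat} gives a contradiction.
\QED

\begin{Remark}\label{R:nondeg}
Let $\psi\in L^2(\Omega)$, and put $K(x,z)=d_s\int_0^\infty p_t(x,z)\,t^{-1-s}dt>0$, where $p_t$ is the Dirichlet heat kernel of $\Omega$.
The formula in the proof of Lemma \ref{L:ND} shows that
$$
\Phi(x_0,0)=(\DsN\psi-f)(x_0)+\int_\Omega K(x_0,z)\,(u-\psi)(z)\,dz\qquad\text{for }x_0\in\Gamma .
$$
Thus, in Theorem \ref{T:main} and in Theorem \ref{T:cone} below, a point where $\DsN\psi\ge f$ is regular or singular. In general degenerate
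points do occur, and the order $4$ is sharp: take $\psi=u-x_1^4$, where $\DsN u=f$ and $0\in\Omega$.
\end{Remark}

\begin{Remark}
The proofs of Theorems \ref{T:main} and \ref{T:cone} only use that $u-\psi$ is a local solution. They cover the obstacle problems for $\Ds$ considered in
\cite{DHP}, with smooth data. By the Frostman conditions they also cover compactly supported equilibrium measures for the Riesz kernel $E$ in a smooth external field.
\end{Remark}

\section{Contact sets with a tangent cone}\label{S:cones}

In this section $s=s_*\in(1,\frac32)$ is arbitrary and $v$ is reduced. We assume that the sets $r^{-1}\{v=0\}$ converge as $r\to0$,
locally in the Hausdorff distance. Their limit ${\cal C}$ is a closed cone, the {\em tangent cone}. Let $V\notin{\cal Q}$ be the limit of a blow-up sequence
$v_{0,r_j}$. Clearly $\supp\mu_V\subset{\cal C}\subset\{V=0\}$.

We use the extension of \cite{CS} for $L$, with variables $(x,y)\in\R^n\times\R$ and weight $|y|^{1-2\sigma}$. Let ${\cal V}$ be the closure, in the weighted
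space $H^1(\mathbb S^n)$, of the smooth functions that are even in $y$ and vanish near ${\cal C}\times\{0\}$. We write the eigenvalues of the weighted Dirichlet form
on ${\cal V}$ as $\gamma_i(\gamma_i+\beta)$, with $0\le\gamma_1\le\gamma_2\le\dots$. Without the constraint on ${\cal C}$ the even eigenfunctions are restrictions of
homogeneous polynomials, see \cite{CSS}, so the first two exponents are $0$ and $1$. Hence $\gamma_2\ge1$. We put $\gamma=\gamma_1$, and denote by $(\cdot,\cdot)$ the
duality on $\mathbb S^{n-1}$.

\begin{Lemma}\label{L:hom}
We have $0<\gamma<2\sigma$, and $V$ is homogeneous of degree $2+\gamma$. Moreover,
\begin{itemize}
\item[$i)$] $(Lg,g)\ge0$ for every second derivative $g$ of $V$;
\item[$ii)$] if $Y$ is a spherical harmonic of degree $\ell\ge1$, then $L(|x|^\gamma Y)=m_\ell|x|^{\gamma-2\sigma}Y$ with $m_\ell>0$.
\end{itemize}
\end{Lemma}

\proof
Put $k(x,y)=c_\sigma(|x|^2+y^2)^{-\beta/2}$ and
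$$
W(x,y)=c_0-\int\big(k(x-z,y)-k(z,1)\big)\,d\mu_V(z).
$$
The integral converges at infinity by (\ref{eq:b1}), since $\beta+1>n$. By $ii)$ in Lemma \ref{L:compact}, the operator $L\nabla$ annihilates $\Delta V-W(\cdot,0)$.
This function has sublinear growth in the mean, so it is constant. We choose $c_0$ to have $\Delta V=W(\cdot,0)$. Then $V$ is a local solution in every ball.
The function $W$ has locally finite weighted energy and solves the extension equation outside ${\cal C}\times\{0\}$. By (\ref{eq:b1}) and $k(x,y)\le k(x,0)$, it is $O(R^{2\sigma})$ in the ball of
radius $R\ge1$.

By Lemma \ref{L:Taylor}, the mollifications of $D^2V\in H^\sigma_\loc$ tend to zero at all points of ${\cal C}$ outside countably many Lipschitz hypersurfaces.
These have zero $H^\sigma$ capacity, because $2\sigma<1$. So $D^2V=0$ quasi-everywhere on ${\cal C}$. A function of locally finite weighted energy that vanishes quasi-everywhere
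on ${\cal C}\times\{0\}$ is locally a limit of functions vanishing near this set \cite[Theorem 4.5]{HKM}. In particular $W(r\,\cdot)\in{\cal V}$ for a.e.\ $r$.

Separation of variables gives $W=\sum c_ir^{\gamma_i}G_i$, where $G_i$ are the eigenfunctions. As $2\sigma<1\le\gamma_2$, only the first term survives.
If $\gamma=0$, then $\Delta V$ is constant and $V\in{\cal Q}$. So $\gamma>0$. By the Harnack inequality, $V=O(|x|^{2+\gamma})$ at the origin.
For $t>0$ the function $V(tx)-t^{2+\gamma}V(x)$ is harmonic, is $o(|x|^2)$ at the origin and is $o(|x|^3)$ at infinity. Hence it vanishes, and $V$ is homogeneous.
Now $iii)$ in Lemma \ref{L:compact} gives $\gamma<2\sigma$.

If $g\in H^\sigma_\loc$ is homogeneous of degree $\gamma$, then so is its even Poisson extension $G$. Integration by parts shows that $(Lg,g)$ is a positive
multiple of
$$
\int_{\mathbb S^n}|y|^{1-2\sigma}\big(|\nabla_{\mathbb S^n}G|^2-\gamma(\gamma+\beta)\,G^2\big).
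$$
In case $i)$ we have $G\in{\cal V}$, so the integral is nonnegative. In case $ii)$, $G$ is orthogonal to the constants and $\gamma<1$, so it is positive.
\QED

\begin{Lemma}\label{L:class}
$V$ is a half-space solution.
\end{Lemma}

\proof
Put $t=1+\gamma$ and $\kappa=t-2\sigma$. Since $0<\gamma<2\sigma<1$, we have
$$
0<\kappa<1<t<2 .
$$
Let $Y$ be a spherical harmonic of degree $\ell$, with eigenvalue $\lambda_\ell=\ell(\ell+n-2)$. The field $L\nabla(|x|^tY)$ is curl free and homogeneous of degree $\kappa-1$.
By rotation invariance it equals $p_\ell\nabla(|x|^\kappa Y)$ for some number $p_\ell$.

On the sphere, $\nabla(|x|^tY)=\nabla(|x|^\ell Y)+(t-\ell)\,xY$. The first term has degree $\ell-1$, while $xY$ has a nonzero component of degree $\ell+1$.
Comparing the components of degree $\ell+1$ we find $p_\ell(\kappa-\ell)=m_{\ell+1}(t-\ell)$. Hence
\begin{equation}\label{eq:signs}
p_1<0,\qquad p_\ell>0\quad\text{for }\ell\ge2 .
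\end{equation}

The vectors $e$ such that $z=\partial_eV$ has zero mean on $\mathbb S^{n-1}$ form a space of dimension at least $n-1$. Fix one of them, and let $N_\ell$ be the
squared $L^2$ norm of the component of degree $\ell$ of $z\in H^s(\mathbb S^{n-1})$. We use $i)$ in Lemma \ref{L:hom}, and then $iii)$ in Lemma \ref{L:basic} with a
radial $\eta$:
\begin{align*}
S_1&:=\sum_{\ell\ge1}p_\ell\,(\lambda_\ell+t\kappa)\,N_\ell=(L\nabla z,\nabla z)\ge0,\\
S_2&:=\sum_{\ell\ge1}p_\ell\,\big(\lambda_\ell-\kappa(\kappa+n-2)\big)\,N_\ell=(\Ds z,z)\le0 .
\end{align*}
The ratios $\theta_\ell=\big(\lambda_\ell-\kappa(\kappa+n-2)\big)/(\lambda_\ell+t\kappa)$ are strictly increasing, and $\theta_1>0$ because $\kappa<1$. Therefore
$$
0\ge S_2-\theta_1S_1=\sum_{\ell\ge2}p_\ell\,(\lambda_\ell+t\kappa)(\theta_\ell-\theta_1)\,N_\ell .
$$
By (\ref{eq:signs}), $N_\ell=0$ for $\ell\ge2$. Then $S_1\ge0$ and $p_1<0$ give $N_1=0$. So $\partial_eV=0$, and $V$ depends on one variable.

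If $V$ were positive on both half-lines, then $\mu_V$ would be carried by a hyperplane. It would vanish by $ii)$ in Lemma \ref{L:basic}, and $\Delta V$ would be constant.
This is impossible, as $\gamma>0$. So $V$ vanishes on a half-line, and $iv)$ in Lemma \ref{L:compact} applies.
\QED

\begin{Theorem}\label{T:cone}
Let $1<s<\frac32$ and let $u$ solve {\rm(\ref{P})}. Every point of $\Gamma$ at which the set $\{u=\psi\}$ has a tangent cone is regular, singular or degenerate.
\end{Theorem}

\proof
Let the point be the origin. If it is not degenerate, then by Lemma \ref{L:deg} we can assume that $v$ is reduced. If it is not singular either, then
Theorem \ref{T:sing} and Lemma \ref{L:compact} provide a blow-up sequence $v_{0,r_j}$ with limit $V\notin{\cal Q}$. By Lemma \ref{L:class} and Theorem \ref{T:flat},
the origin is regular.
\QED

\end{document}
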